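# Second cohomology and Galois extensions for arbitrary weak Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso Álvarez, Fernández Vilaboa and González Rodríguez classified the weak crossed products of a commutative module algebra with a cocommutative weak Hopf algebra by a second Sweedler cohomology group. We prove a classification theorem that assumes neither cocommutativity, nor commutativity, nor cleftness. The coefficients are braided commutative Yetter–Drinfeld algebras, and all such algebras occur. We also show that the most literal generalization of the original theorem is false.

## 1. Introduction

### Known results

Let $H$ be a cocommutative weak Hopf algebra. The main theorem of [AFG1] says that $H^2_\varphi(H,A)$ classifies the weak crossed products of a commutative $H$-module algebra $A$ with invertible cocycle and a common preunit. In [AFG2] this is extended to noncommutative $A$, with coefficients in the centre $Z(A)$. These results generalize theorems of Sweedler [Sw] and Doi [Do]. The obstruction to the existence of a crossed product lies in $H^3_\varphi(H,Z(A))$ [GR]. All of this requires $H$ to be cocommutative and the extension to be cleft.

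Without cocommutativity, the following is known.

- Guccione, Guccione and Valqui [GGV] identify cleft extensions with crossed products and determine when two crossed products are equivalent. Han and Schauenburg [HS] develop cleft extensions for Hopf algebroids.
- Han and Majid [HM] define a nonabelian cohomology set for Hopf algebroids. For the algebroid of a Hopf–Galois extension, they express it by cochains on $H$ under a cleftness or twisted commutativity hypothesis.
- For an ordinary Hopf algebra there is the lazy cohomology group $H^2_\ell(H)$, with scalar coefficients [Sc, BC]. Bichon and Carnovale [BC, §9] raise the problem of allowing noncommutative coefficients.

### The new result

From now on $H$ is any weak Hopf algebra over a field $k$. It may be infinite-dimensional, and its antipode need not be bijective. Let $A\subseteq B$ be an $H$-Galois extension, with no flatness assumption. Every weak crossed product with invertible cocycle is such an extension.

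Let $E$ be an algebra with $A\subseteq E\subseteq B$. An **$E$-form** of $B$ is an $H$-Galois extension $B'$ of $A$, containing $E$ as a subalgebra, that admits a colinear $E$-bimodule isomorphism $B'\to B$. Let $\operatorname{Form}_E(B)$ be the set of $E$-forms modulo comodule algebra isomorphisms fixing $E$ pointwise.

If $B$ is a weak crossed product with invertible cocycle, then $\operatorname{Form}_A(B)$ is the set of equivalence classes of all such crossed products with the same weak action and any preunit (§7.2).

The centralizer $C=C_B(A)$ is a braided commutative Yetter–Drinfeld algebra. We call such algebras *coefficient algebras*. To each coefficient algebra $D$ we attach, by explicit formulas involving only $H$ and $D$, a pointed set $\mathcal H^2(H,D)$ and a group $H^2(H,D)$ (§2). A coefficient subalgebra $D\subseteq C$ is **admissible** if it contains the values of all $C$-valued 2-cochains. The algebra $C$ itself is always admissible.

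Let $R\subseteq C$ be the canonical image of the source subalgebra of $H$. For an ordinary Hopf algebra $R=k$. Let $H_{\rm ad}$ be the span of the elements
$$\phi(h_2\otimes l_2)\,S(h_1l_1)h_3l_3\qquad(h,l\in H,\ \phi\in(H\otimes H)^*).$$
Call $B$ **outer** if $C=Z(A)R$. Call it **ad-outer** if every $c\in C$ whose coaction lies in $B\otimes H_{\rm ad}$ belongs to $Z(A)R$.

**Theorem.** *Let $A\subseteq B$ be any $H$-Galois extension and let $D\subseteq C$ be admissible. For a cocycle $\omega$, let $B_\omega$ be the comodule $B$ with product*
$$x\bullet y=x_0y_0\,\omega(x_1,y_1).$$

**(a)** *The assignment $\omega\mapsto B_\omega$ induces a bijection $\mathcal H^2(H,D)\cong\operatorname{Form}_A(B)$.*

**(b)** *It also induces a bijection from the group $H^2(H,D)$ onto $\operatorname{Form}_{AD}(B)$. This group acts on $\operatorname{Form}_A(B)$.*

**(c)** *If $B$ is ad-outer, then $Z(A)R$ is admissible and*
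$$H^2(H,Z(A)R)\cong\operatorname{Form}_A(B).$$
*This applies to every outer extension, for arbitrary $H$. It also applies to every Galois extension, cleft or not, when $H$ is cocommutative. In the latter case the classifying group can be taken to be the Sweedler group $H^2_\varphi(H,Z(A))$ of [AFG1].*

**(d)** *Every coefficient algebra is the centralizer $C$ of some cleft extension. In particular, every weak Hopf algebra has outer cleft extensions.*

**(e)** *Some hypothesis is necessary in (c). For $H=B=\mathbb C^{\mathfrak A_6}$ and $A=\mathbb C$, the set $\operatorname{Form}_A(B)$ has no $\operatorname{Aut}(H)$-invariant group or torsor structure.*

Parts (a) and (b) hold for all $H$, $A$ and $B$. The classification theorems of [AFG1, AFG2] are the case of (c) in which $H$ is cocommutative and $B$ is cleft. Those papers work in symmetric monoidal categories; see Remark 7. We do not treat the existence problem of [GR].

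Several ideas are borrowed. The action on $C$ is the Miyashita–Ulbrich action, and Lemma 1 extends an argument of Doi and Takeuchi [DT]. Twisted products on Hopf–Galois extensions appear in [BT]. The cochains are modelled on Davydov–Yetter cochains [Da1], and the group law on that of lazy cocycles.

## 2. Definitions

### 2.1. Comodule algebras

We use Sweedler notation, with $\Delta(1)=1_{(1)}\otimes1_{(2)}$. Put
$$\varepsilon_t(h)=h_1S(h_2),\qquad \varepsilon_s(h)=S(h_1)h_2=1_{(1)}\varepsilon(h1_{(2)}),\qquad \bar\varepsilon(h)=\varepsilon(h1_{(1)})1_{(2)}.$$
The maps $\varepsilon_t$ and $\bar\varepsilon$ project onto the subalgebra $H_t$, and $\varepsilon_s$ projects onto the subalgebra $H_s$. One has $\Delta(1)\in H_s\otimes H_t$. We use the following standard identities, in which $s\in H_s$ (see [BNS] and [AFG1, §1]):
$$
\begin{gathered}
\varepsilon(hgl)=\varepsilon(hg_1)\varepsilon(g_2l)=\varepsilon(hg_2)\varepsilon(g_1l),\\
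\varepsilon(hg)=\varepsilon(h\varepsilon_t(g))=\varepsilon(\varepsilon_s(h)g),\\
h\varepsilon_t(g)=\varepsilon(h_1g)h_2,\qquad sh=h_1\varepsilon(sh_2),\qquad hs=h_1\varepsilon(h_2s).
\end{gathered}\tag{1}
$$

A comodule algebra is an algebra $B$ with a multiplicative right coaction $\rho(x)=x_0\otimes x_1$ such that $\rho(1)=1_0\otimes1_1\in B\otimes H_t$. It satisfies [AFG1, §3]
$$x_0\otimes\varepsilon_t(x_1)=1_0x\otimes1_1,\qquad x_0\otimes\bar\varepsilon(x_1)=x1_0\otimes1_1.\tag{2}$$

Define $e(h)=1_0\varepsilon(h1_1)$ and $R=e(H)$. From (1) and $\rho(x)\rho(1)=\rho(x)$ we get
$$1_0\otimes h1_1=e(h_1)\otimes h_2,\qquad x_0e(x_1)=x,\qquad e(gh)=e(h_1)\varepsilon(gh_2).\tag{3}$$
With $s=\varepsilon_s(h)$, identities (1) and (2) give
$$e(h)x=x_0\varepsilon(hx_1)=x_0\varepsilon(sx_1),\qquad xe(h)=x_0\varepsilon(x_1s),\tag{4}$$
and hence
$$\rho(e(h)x)=x_0\otimes sx_1,\qquad \rho(xe(h))=x_0\otimes x_1s.\tag{5}$$
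In particular $e=e\varepsilon_s$ and $e(h)e(g)=e(h\varepsilon_s(g))$. Also $R$ is a unital subalgebra and a subcomodule.

The coinvariants are $A=\{a:\rho(a)\in B\otimes H_t\}$. By (2), $\rho(a)=a1_0\otimes1_1=1_0a\otimes1_1$ for $a\in A$. Thus $\rho$ is $A$-bilinear and $R\subseteq C=C_B(A)$. The extension is **Galois** if
$$\operatorname{can}:B\otimes_AB\to(B\otimes H)\rho(1),\qquad x\otimes y\mapsto xy_0\otimes y_1$$
is bijective.

### 2.2. Cohomology

A **coefficient algebra** is a comodule algebra $D$ with a unital right $H$-action $\triangleleft$ such that:

- **(Y1)** $(cd)\triangleleft h=(c\triangleleft h_1)(d\triangleleft h_2)$ and $1\triangleleft h=e(h)$;
- **(Y2)** $(c\triangleleft h_2)_0\otimes h_1(c\triangleleft h_2)_1=(c_0\triangleleft h_1)\otimes c_1h_2$;
- **(Y3)** $cd=d_0(c\triangleleft d_1)$.

For $\mathbf h=h^1\otimes\cdots\otimes h^n$ write $|\mathbf h|=h^1\cdots h^n$, and put $e_n(\mathbf h)=e(|\mathbf h|)$. Sweedler indices on bold letters refer to the tensor product coalgebra or comodule. Convolution is denoted by $*$.

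A map $f$ on $H^{\otimes n}$ is **reduced** if $e_n*f=f$. The space $K^n=K^n(H,D)$ of **$n$-cochains** consists of the reduced maps $f:H^{\otimes n}\to D$ with
$$(1\otimes|\mathbf h_1|)\,\rho(f(\mathbf h_2))=f(\mathbf h_1)\otimes|\mathbf h_2|.\tag{6}$$
The cofaces are
$$
\begin{aligned}
\partial_0f&=e_{n+1}*(\varepsilon\otimes f),\\
\partial_if(h^1,\dots,h^{n+1})&=f(h^1,\dots,h^ih^{i+1},\dots,h^{n+1})\qquad(1\le i\le n),\\
\partial_{n+1}f(\mathbf h,l)&=f(\mathbf h)\triangleleft l.
\end{aligned}
$$
We shall see that $K^n$ is a convolution algebra with unit $e_n$.

Call $\omega\in K^2$ **normalized** if $\omega(1,h)=\omega(h,1)=e(h)$. The set $\mathcal Z^2$ of **cocycles** consists of the normalized units $\omega$ of $K^2$ with
$$\partial_3\omega*\partial_1\omega=\partial_0\omega*\partial_2\omega.\tag{7}$$
The group $U$ of units $u\in K^1$ with $u(1)=1$ acts on $\mathcal Z^2$ by
$$u\cdot\omega=\partial_2u*\partial_0u*\omega*\partial_1(u^{-1}).\tag{8}$$
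Set $\mathcal H^2(H,D)=\mathcal Z^2/U$.

For $g\in K^2$ and $d\in D$, consider the following functions of $(h,l)$:
$$
\begin{aligned}
F_1&=(d_0\triangleleft h_1l_1)\,g(d_1h_2,l_2),& F_1'&=(d\triangleleft h_1l_1)\,g(h_2,l_2),\\
F_2&=(d_0\triangleleft l_1)\,g(hd_1,l_2),& F_2'&=(d_0\triangleleft l_1)\,g(h,d_1l_2),\\
F_3&=d_0\,g(h,ld_1),& F_3'&=g(h,l)\,d.
\end{aligned}
$$
Call $g$ **balanced** if $e_2*F_i=e_2*F_i'$ for all $i$ and $d$. Call $u\in K^1$ balanced if $\partial_1u$ is. Let $Z_b^2\subseteq\mathcal Z^2$ and $U_b\subseteq U$ be the subsets of balanced elements. Put $\delta u=u\cdot e_2$ and
$$H^2(H,D)=Z^2_b/\delta(U_b).$$

Sections 3–5 show that these definitions make sense, and that $H^2(H,D)$ is a group, when $D$ is admissible in a Galois extension. By §6 this covers every coefficient algebra.

For an ordinary Hopf algebra and $D=k$, condition (6) is the usual laziness condition and every cochain is balanced. So $H^2(H,k)=H^2_\ell(H)$.

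## 3. Cochains as operations

Throughout §§3–5, $A\subseteq B$ is Galois. Write $h^{[1]}\otimes h^{[2]}=\operatorname{can}^{-1}(e(h_1)\otimes h_2)$. For $h=1$ this element is $1\otimes1$. Applying $\operatorname{can}$ and using (3) shows that
$$x_0x_1^{[1]}\otimes x_1^{[2]}=1\otimes x,\qquad ah^{[1]}\otimes h^{[2]}=h^{[1]}\otimes h^{[2]}a\quad(a\in A).\tag{9}$$

For a left $B$-module $M$ and a linear map $f:H^{\otimes n}\to M$, define
$$\hat f:B^{\otimes_An}\to M,\qquad \hat f(\mathbf x)=|\mathbf x_0|\,f(\mathbf x_1).$$
This is well defined and left $A$-linear because $\rho$ is $A$-bilinear. For $B$-valued $f$ we have
$$\widehat{f*g}(\mathbf x)=\hat f(\mathbf x_0)\,g(\mathbf x_1).\tag{10}$$

**Lemma 1.** *Every left $A$-linear map $\Phi:B^{\otimes_An}\to M$ equals $\hat f$ for a unique reduced $f$, namely*
$$f_\Phi(h^1,\dots,h^n)=h^{n[1]}\cdots h^{1[1]}\,\Phi(h^{1[2]},\dots,h^{n[2]}).\tag{11}$$
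*For arbitrary $g$, the reduced map representing $\hat g$ is $e_n*g$.*

*Proof.* The expression $h^{[1]}\Phi(h^{[2]},x^2,\dots,x^n)$ is well defined by left $A$-linearity. By the second identity in (9), it is again left $A$-linear on $B^{\otimes_A(n-1)}$. By induction, (11) is well defined. Applying the first identity in (9) successively to $x^n,\dots,x^1$ gives $\widehat{f_\Phi}=\Phi$.

By (4), the definition of $l^{[1]}\otimes l^{[2]}$, and (3),
$$l^{[1]}e(h)\,l^{[2]}_0\otimes l^{[2]}_1=e(l_1)\varepsilon(hl_2)\otimes l_3=e(hl_1)\otimes l_2.$$
Induction now gives
$$h^{n[1]}\cdots h^{1[1]}h^{1[2]}_0\cdots h^{n[2]}_0\otimes h_1^{1[2]}\otimes\cdots\otimes h_1^{n[2]}=e_n(\mathbf h_1)\otimes\mathbf h_2.$$
Therefore $f_{\hat g}=e_n*g$. This proves uniqueness. Taking $g=f_\Phi$ shows that $f_\Phi$ is reduced. ∎

For a subalgebra $E\subseteq B$, call a map $B^{\otimes n}\to B$ **$E$-multilinear** if it induces an $E$-bimodule map $B^{\otimes_En}\to B$. An **operation** is an $A$-multilinear map $\Phi$ that is colinear:
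$$\rho\Phi(\mathbf x)=\Phi(\mathbf x_0)\otimes|\mathbf x_1|.$$

For $c\in C$, the map $x\mapsto cx$ is left $A$-linear. Let $h\mapsto c\triangleleft h=h^{[1]}ch^{[2]}$ be the reduced map representing it, so that
$$cx=x_0(c\triangleleft x_1).\tag{12}$$

**Lemma 2.**

1. *$C$ is a coefficient algebra, and $f\mapsto\hat f$ is a bijection from $K^n(H,C)$ onto the set of $n$-ary operations.*
2. *Every operation is $R$-multilinear.*
3. *$K^n(H,C)$ is an algebra with unit $e_n$, and the cofaces are unital algebra maps. They correspond to the operations*
$$x\hat f(\mathbf y),\qquad \hat f(\dots,x^ix^{i+1},\dots),\qquad \hat f(\mathbf x)y.$$

*Proof.* (1) Let $f:H^{\otimes n}\to B$ be reduced and let $a\in A$. The maps $\hat f(\mathbf xa)$ and $\hat f(\mathbf x)a$ are represented by $af$ and $fa$. Both are reduced, since $R\subseteq C$. So $\hat f$ is right $A$-linear exactly when $f$ takes values in $C$.

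Next take $M=B\otimes H$. The maps $\rho\hat f(\mathbf x)$ and $\hat f(\mathbf x_0)\otimes|\mathbf x_1|$ are represented by the left and right sides of (6). The right side is reduced because $f$ is. The left side is reduced because, by (3),
$$(e_n(\mathbf h_1)\otimes|\mathbf h_2|)\,\rho f(\mathbf h_3)=(1\otimes|\mathbf h_1|)\,\rho(1)\,\rho f(\mathbf h_2).$$
So $\hat f$ is colinear exactly when (6) holds. This proves the bijection.

The algebra $C$ is a subcomodule because $\rho$ is $A$-bilinear. It is stable under $\triangleleft$ by (9). We have $c\triangleleft1=c$ and $1\triangleleft h=e(h)$, and (Y3) follows from (12). The remaining axioms follow from uniqueness in Lemma 1:

- $(c\triangleleft h)\triangleleft l$ and $c\triangleleft hl$ are reduced maps representing $cxy$, by (11) and (12) respectively.
- The two sides of the first identity in (Y1) are reduced maps representing $cdx$.
- The two sides of (Y2) are reduced maps representing $\rho(cx)=c_0x_0\otimes c_1x_1$.

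(2) Colinearity gives $\Phi(\mathbf x)=\Phi(\mathbf x_0)\varepsilon(x^1_1\cdots x^n_1)$. By (5), multiplying $x^i$ by $e(h)$ on either side inserts $\varepsilon_s(h)$ on that side of $x^i_1$. By (4), multiplying $\Phi(\mathbf x)$ by $e(h)$ inserts $\varepsilon_s(h)$ at the corresponding end of the product. Comparing these gives the claim.

(3) Condition (6) reads $j*\rho f=(f\otimes1)*j$, where $j(\mathbf h)=1\otimes|\mathbf h|$. It is therefore preserved by convolution, and so is being reduced.

By Lemma 1, $e_n=e_n*\varepsilon$ is the cochain of the $n$-fold product. It is a left unit by definition. It is a right unit because (10), colinearity and (3) give
$$\widehat{f*e_n}(\mathbf x)=\hat f(\mathbf x)_0\,e(\hat f(\mathbf x)_1)=\hat f(\mathbf x).$$

The description of $\partial_0f$ follows from the last sentence of Lemma 1, and that of $\partial_{n+1}f$ from (11). The inner cofaces are reduced and represent the stated operations because $\Delta$ and $\rho$ are multiplicative. In particular all cofaces are unital.

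The inner cofaces are multiplicative because $\Delta$ is, and $\partial_{n+1}$ is multiplicative by (Y1). Finally,
$$\partial_0f*\partial_0g=\partial_0f*(\varepsilon\otimes g)=\partial_0(f*g).\qquad∎$$

Fix an admissible $D\subseteq C$. It contains $R$, and the $K^n(H,D)$ are subalgebras preserved by the cofaces. For $n=1,2$ they equal $K^n(H,C)$; for $n=1$ this follows from $u(h)=\partial_1u(h,1)$.

**Lemma 3.** *For $u,v\in K^1$ and $f,g\in K^2$, composite operations have the following cochains.*

| operation | cochain |
|---|---|
| $\hat u(\hat v(x))$ | $v*u$ |
| $\hat u(\hat g(x,y))$ | $g*\partial_1u$ |
| $\hat f(\hat v(x),y)$ | $\partial_2v*f$ |
| $\hat f(x,\hat v(y))$ | $\partial_0v*f$ |
| $\hat f(\hat g(x,y),z)$ | $\partial_3g*\partial_1f$ |
| $\hat f(x,\hat g(y,z))$ | $\partial_0g*\partial_2f$ |

*In each row, if the outer operation $\hat u$ or $\hat f$ is $D$-multilinear, then the two convolution factors commute.*

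*Proof.* Colinearity of $\hat g$ gives
$$\hat f(\hat g(x,y),z)=\hat g(x_0,y_0)z_0\,f(x_1y_1,z_1),\qquad \hat f(x,\hat g(y,z))=x_0\hat g(y_0,z_0)\,f(x_1,y_1z_1).$$
The last two rows follow from (10) and Lemma 2(3).

If $\hat f$ is $D$-multilinear, we can instead move the values of $g$ to the right, using (12):
$$
\begin{aligned}
\hat f(x_0y_0g(x_1,y_1),z)&=\hat f(x_0y_0,z_0)\,(g(x_1,y_1)\triangleleft z_1),\\
\hat f(x,y_0z_0g(y_1,z_1))&=\hat f(x,y_0z_0)\,g(y_1,z_1).
\end{aligned}
$$
These are represented by the reduced maps $\partial_1f*\partial_3g$ and $\partial_2f*(\varepsilon\otimes g)=\partial_2f*\partial_0g$. Uniqueness gives the commutation relations. The first four rows are the same computations with one or both operations unary. ∎

## 4. Classification of forms

For $f\in K^2$, define a map on $B\otimes_AB$ by
$$\operatorname{can}_f(x\otimes y)=\hat f(x,y_0)\otimes y_1.$$
Its image lies in $(B\otimes H)\rho(1)$, since $\hat f$ is right $R$-linear and $\rho(1)\in R\otimes H$.

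**Lemma 4.** *The map $\operatorname{can}_f$ is a bijection onto $(B\otimes H)\rho(1)$ if and only if $f$ is a unit of $K^2$.*

*Proof.* Put $T_f=\operatorname{can}^{-1}\operatorname{can}_f$. This is an $A$-bimodule endomorphism of $B\otimes_AB$. It satisfies $mT_f=\hat f$, where $m$ is the product. In particular $f\mapsto T_f$ is injective.

We claim that $T_f$ commutes with the coactions on both tensor factors. For the second factor,
$$(\mathrm{id}\otimes\Delta)\operatorname{can}_f(x\otimes y)=\operatorname{can}_f(x\otimes y_0)\otimes y_1.$$
For the first, let $\kappa(b\otimes h)=b_0\otimes h_2\otimes b_1S(h_1)$. By colinearity, (2) and $R$-multilinearity,
$$
\begin{aligned}
\kappa\operatorname{can}_f(x\otimes y)&=\hat f(x_0,y_0)\otimes y_3\otimes x_1y_1S(y_2)\\
&=\hat f(x_0,1_0y_0)\otimes y_1\otimes x_11_1\\
&=\operatorname{can}_f(x_0\otimes y)\otimes x_1.
\end{aligned}
$$
Both formulas also hold for $\operatorname{can}=\operatorname{can}_{e_2}$, which is injective. This proves the claim.

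The claim and (10) give $\hat gT_f=\widehat{f*g}$, and hence $T_gT_f=T_{f*g}$. So $T_f$ is bijective if $f$ is a unit.

Conversely, suppose $T_f$ is bijective. By the claim, $mT_f^{-1}$ is an operation, say $\hat g$. Then $f*g=e_2$, so $T_g=T_f^{-1}$. Thus $T_{g*f}=\mathrm{id}$ and $g*f=e_2$. ∎

**Proposition 5.** *Let $A\subseteq E\subseteq B$ be an intermediate algebra. Then $\omega\mapsto B_\omega$ induces a bijection*
$$\{\omega\in\mathcal Z^2:\hat\omega\text{ is $E$-multilinear}\}\big/\{u\in U:\hat u\text{ is $E$-bilinear}\}\ \cong\ \operatorname{Form}_E(B).$$

*Proof.* Let $B'$ be an $E$-form, and let $\theta:B'\to B$ be a colinear $E$-bimodule isomorphism. The coinvariants are determined by the coaction, so $\theta(A)=A$. Hence $z=\theta(1)$ lies in $A$, commutes with $E$ and satisfies $Az=A$. It is therefore a central unit of $A$. Replacing $\theta$ by $z^{-1}\theta$, we may assume that $\theta$ fixes $E$.

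Transport the product of $B'$ to $B$. The result is an associative, $E$-multilinear operation with unit $1$. By Lemma 2 it equals $\hat\omega$ for a unique $\omega\in K^2$. Conversely, any such operation makes $B$ a comodule algebra with the same coinvariants and the same $E$-bimodule and $R$-bimodule structures.

We translate the conditions on the product into conditions on $\omega$.

- By (11), $\omega(1,-)$ and $\omega(-,1)$ are the cochains of $\hat\omega(1,-)$ and $\hat\omega(-,1)$. So $1$ is a unit for $\hat\omega$ exactly when $\omega$ is normalized.
- By Lemma 3, $\hat\omega$ is associative exactly when (7) holds.
- The canonical map of $B_\omega$ is $\operatorname{can}_\omega$, with the same source and target as $\operatorname{can}$. By Lemma 4, $B_\omega$ is Galois exactly when $\omega$ is a unit.

An equivalence $B_{\omega'}\to B_\omega$ is a multiplicative, bijective, $E$-bilinear operation $\hat u$ with $\hat u(1)=1$. By (11), $\hat u(1)=u(1)$. By the first row of Lemma 3, $\hat u$ is bijective exactly when $u$ is a unit. By the next three rows, multiplicativity means
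$$\omega'*\partial_1u=\partial_2u*\partial_0u*\omega,$$
that is, $\omega'=u\cdot\omega$.

Thus (8) describes pulling back a product along $\hat u$. Since $\widehat{u*v}=\hat v\hat u$, it is a left action on $\mathcal Z^2$. ∎

Taking $E=A$ proves **part (a)**.

## 5. The group

**Lemma 6.** *A cochain of degree $1$ or $2$ is balanced if and only if its operation is $D$-multilinear. The balanced units of $K^1$ and of $K^2$ form groups.*

*Proof.* Let $f,g\in K^2$, with $\hat f$ $D$-multilinear, and put
$$\Psi(x,y)=\widehat{f*g}(x,y)=\hat f(x_0,y_0)g(x_1,y_1).$$
For $d\in D$, multilinearity, colinearity and (12) give
$$
\begin{gathered}
\hat f(dx,y)=d\hat f(x,y)=\hat f(x_0,y_0)(d\triangleleft x_1y_1),\\
\hat f(xd,y)=\hat f(x,dy)=\hat f(x,y_0)(d\triangleleft y_1),\qquad \hat f(x,yd)=\hat f(x,y)d.
\end{gathered}
$$
Substituting these formulas, we find that
$$\Psi(dx,y),\quad d\Psi(x,y),\quad \Psi(xd,y),\quad \Psi(x,dy),\quad \Psi(x,yd),\quad \Psi(x,y)d$$
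are represented, in this order, by the reduced maps
$$f*F_1,\quad f*F_1',\quad f*F_2,\quad f*F_2',\quad f*F_3,\quad f*F_3'.$$
So $\Psi$ is $D$-multilinear if and only if $f*F_i=f*F_i'$ for all $i$ and $d$.

Taking $f=e_2$ proves the first assertion in degree 2. Since $f=f*e_2$, the criterion also shows that a product of balanced cochains is balanced. If $f$ is a balanced unit, take $g=f^{-1}$. Then $\Psi=m$, so $f*F_i=f*F_i'$. Multiplying by $f^{-1}$ shows that $g$ is balanced.

In degree 1, the map $\hat u(xy)$ is $D$-multilinear exactly when $\hat u$ is $D$-bilinear. This property is preserved by composition and inversion. ∎

**Proof of (b).** Let $\lambda\in Z_b^2$ and $\omega\in K^2$. By Lemmas 3 and 6,
$$
\begin{aligned}
\partial_3(\lambda*\omega)*\partial_1(\lambda*\omega)&=(\partial_3\lambda*\partial_1\lambda)*(\partial_3\omega*\partial_1\omega),\\
\partial_0(\lambda*\omega)*\partial_2(\lambda*\omega)&=(\partial_0\lambda*\partial_2\lambda)*(\partial_0\omega*\partial_2\omega).
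\end{aligned}
$$
The first factors on the right are equal and invertible. So $\lambda*\omega$ satisfies (7) if and only if $\omega$ does.

Since $\hat\lambda(r,y)=ry$ for $r\in R$, we also have
$$\widehat{\lambda*\omega}(1,y)=\hat\lambda(1_0,y_0)\,\omega(1_1,y_1)=\hat\omega(1,y).$$
The same holds in the other variable. So $\lambda*\omega$ is normalized if and only if $\omega$ is.

It follows that $Z_b^2*\mathcal Z^2\subseteq\mathcal Z^2$. Taking $\omega=\lambda^{-1}$ gives $\lambda^{-1}\in\mathcal Z^2$. With Lemma 6, this shows that $Z_b^2$ is a group acting on $\mathcal Z^2$ by left convolution.

For $u\in U_b$, Lemma 3 shows that $\partial_1u$ is central in $K^2$. Hence
$$u\cdot\omega=\delta u*\omega\qquad(u\in U_b,\ \omega\in\mathcal Z^2).\tag{13}$$
The operation of $\delta u$ is $\hat u^{-1}m(\hat u\otimes\hat u)$, which is $D$-multilinear. So $\delta u\in Z_b^2$, and (13) shows that $\delta:U_b\to Z_b^2$ is a homomorphism.

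By Lemma 3, each $\lambda\in Z_b^2$ commutes with $\partial_0v$ and $\partial_2v$ for every $v\in K^1$. Thus $\delta(U_b)$ is central in $Z_b^2$, and $H^2(H,D)$ is a group. By (13) its elements are the $U_b$-orbits in $Z^2_b$. Proposition 5, applied to the subalgebra $E=AD$, identifies these orbits with $\operatorname{Form}_{AD}(B)$.

The same commutation relations give $\lambda*(v\cdot\omega)=v\cdot(\lambda*\omega)$ for all $v\in U$. Together with (13), this shows that $H^2(H,D)$ acts on $\mathcal Z^2/U\cong\operatorname{Form}_A(B)$. ∎

## 6. Every coefficient algebra occurs

We prove **part (d)**. Let $D$ be any coefficient algebra.

**Step 1: a smash product.** By (Y1), $D$ is a right module algebra. Form the usual smash product
$$P=H\otimes_{H_s}D,\qquad (h\#c)(g\#d)=hg_1\#(c\triangleleft g_2)d,$$
in which $hs\#d=h\#e(s)d$ for $s\in H_s$. Give it the diagonal coaction
$$\rho(h\#d)=h_1\#d_0\otimes h_2d_1.$$
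This is well defined by (5), applied to $H$ and to $D$. It is coassociative because $\Delta$ is multiplicative, and it is multiplicative by (Y2). It is counital because, by (4),
$$h_1\#d_0\,\varepsilon(h_2d_1)=h_1\#e(h_2)d=h_1\varepsilon_s(h_2)\#d=h\#d.$$

The algebra maps $\gamma(h)=h\#1$ and $d\mapsto1\#d$ are colinear, by (3) and $\Delta(1)\in H_s\otimes H_t$. In particular $P$ is a comodule algebra.

The map $r(h\#d)=e(h)d$ is well defined since $e(hs)=e(h)e(s)$. It is a right $D$-linear retraction of $d\mapsto1\#d$. So $D$ is a subalgebra and subcomodule of $P$.

By (Y3), $d(h\#c)=h_1\#c_0(d\triangleleft h_2c_1)$. In other words,
$$dx=x_0(d\triangleleft x_1)\qquad(d\in D,\ x\in P).\tag{14}$$

**Step 2: adjoining variables.** Let $B$ be obtained from $P$ by freely adjoining variables $\xi_1,\xi_2,\dots$ that commute with $D$. Explicitly, $B=\bigoplus_wP_w$, where $w=\xi_{i_1}\cdots\xi_{i_n}$ runs over all words and
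$$P_w=P\xi_{i_1}P\cdots\xi_{i_n}P\cong P^{\otimes_D(n+1)}.$$
Give each summand the diagonal coaction. This is well defined because $D$ is a subcomodule and a subalgebra. It is coassociative and multiplicative.

For counitality, we prove $y_0\varepsilon(hy_1)=e(h)y$ by induction on word length and then put $h=1$. On $P$ the identity is (4). If it holds for $y$, and $x\in P$, then (3) and (4) give
$$x_0\xi_iy_0\,\varepsilon(hx_1y_1)=x_0e(hx_1)\xi_iy=e(h)x\xi_iy.$$
So $B$ is a comodule algebra. Its coinvariant subalgebra $A$ contains every $\xi_i$.

The colinear algebra map $\gamma:H\to B$ is a cleaving map, with inverse $\gamma S$. We check the Galois property directly. The element $y_0\gamma(Sy_1)$ is coinvariant, since its coaction is $y_0\gamma(Sy_2)\otimes\varepsilon_t(y_1)$. Also $\gamma\varepsilon_s=e$. By (3), it follows that
$$b\otimes h\mapsto b\gamma(Sh_1)\otimes\gamma(h_2)$$
is inverse to $\operatorname{can}$.

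**Step 3: the centralizer.** Moving $d$ past one tensor factor at a time extends (14) to all $x\in B$. For $a\in A$ this gives $da=a1_0(d\triangleleft1_1)=ad$. So $D\subseteq C$. The map $h\mapsto d\triangleleft h$ is reduced by (Y1). By Lemma 1, the given action on $D$ is therefore the action (12).

Conversely, let $c=\sum_wc_w\in C$. Choose a variable $\xi$ that does not occur in $c$. For a nonempty word $w$ occurring in $c$, the word $\xi w$ does not end in $\xi$. So $\xi c=c\xi$ forces $\xi c_w=0$. Applying $r$ to the first tensor factor gives $c_w=0$.

Thus $c\in P$, and $1\otimes c=c\otimes1$ in $P\otimes_DP$. Applying $r\otimes\mathrm{id}$ gives $c=r(c)\in D$. Hence $C=D$.

Finally, $R$ is a coefficient subalgebra in any Galois extension, because $e(g)\triangleleft h=e(gh)$. Apply the construction to the algebra $R=H_s$ of the extension $H_t\subseteq H$, which is Galois by the argument of Step 2. The resulting extension has $C=R$, so it is outer. ∎

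## 7. Ad-outer extensions and the earlier theorems

### 7.1. Proof of (c)

Let $f$ be a $C$-valued cochain. Using $f=e_n*f$, then (5), then (6), we obtain
$$\rho f(\mathbf h)=\bigl(1\otimes S(|\mathbf h_1|)|\mathbf h_2|\bigr)\rho f(\mathbf h_3)=f(\mathbf h_2)\otimes S(|\mathbf h_1|)|\mathbf h_3|.$$
Suppose $B$ is ad-outer. By this formula all 2-cochains, and hence all 1-cochains, take values in $D=Z(A)R$.

The subspace $D$ is a subalgebra and a subcomodule. For $z\in Z(A)$, the map $h\mapsto z\triangleleft h$ is the cochain of the operation $x\mapsto zx$, so it takes values in $D$. Since $R$ is stable under $\triangleleft$, (Y1) shows that $D$ is stable too. Thus $D$ is admissible.

Every operation is $A$-multilinear and $R$-multilinear, hence $D$-multilinear. By Lemma 6, all cochains of degrees 1 and 2 are balanced. Therefore
$$H^2(H,D)=\mathcal H^2(H,D)\cong\operatorname{Form}_A(B).$$

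Outer extensions are plainly ad-outer. If $H$ is cocommutative, then $H_{\rm ad}\subseteq H_s=H_t$. So any $c\in C$ with $\rho(c)\in B\otimes H_{\rm ad}$ lies in $C\cap A=Z(A)$. Hence every Galois extension is ad-outer. Moreover $R\subseteq Z(A)$ by (5).

For cocommutative $H$, every reduced map $f:H^{\otimes n}\to Z(A)$ satisfies (6). Indeed, by (3) the left side of (6) is
$$e_n(\mathbf h_1)f(\mathbf h_3)\otimes|\mathbf h_2|=f(\mathbf h_1)\otimes|\mathbf h_2|.$$
So $K^n=e_n*\operatorname{Hom}(H^{\otimes n},Z(A))$.

To match the left-handed conventions of [AFG1], we apply the result to $B^{\rm op}$ over $H^{\rm op}$. The forms of $B^{\rm op}$ are the opposites of the forms of $B$, provided that opposites of Galois extensions are Galois. To check this, recall that $S^2=\mathrm{id}$ and $\varepsilon_s=\bar\varepsilon$ in the cocommutative case. Put
$$\Theta(b\otimes h)=b_0\otimes b_1S(h),\qquad \Theta'(b\otimes h)=b_0\otimes S(h)b_1.$$
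By (2), $\Theta'\Theta$ and $\Theta\Theta'$ are right and left multiplication by $\rho(1)$, respectively. Also $\Theta\operatorname{can}(x\otimes y)=x_0y\otimes x_1$. So this last map is a bijection onto $\rho(1)(B\otimes H)$, as required.

We obtain a left module algebra structure $\varphi(h\otimes z)=h\triangleright z$ on $Z(A)$, with $xz=(x_1\triangleright z)x_0$. After reversing the order of the arguments:

- $e_n$ becomes $u_n(\mathbf h)=|\mathbf h|\triangleright1$, and the unit group of $K^n$ becomes $Reg_\varphi(H^n,Z(A))$.
- The last coface becomes $h\triangleright f(\mathbf l)$.
- The coface $\partial_0f(g,h^1,\dots)$, which equals $\varepsilon(gh^1_1)f(h^1_2,h^2,\dots)$ by (1), becomes $f(\dots,h^n\varepsilon_t(g))$.

These are the groups and cofaces of [AFG1]. Our quotient is its normalized second cohomology, which is isomorphic to $H^2_\varphi(H,Z(A))$ [AFG1, §1]. Thus
$$H^2_\varphi(H,Z(A))\cong\operatorname{Form}_A(B),\qquad[\alpha]\mapsto\bigl(B,\ x\bullet y=\alpha(x_1,y_1)x_0y_0\bigr).\tag{15}$$
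This completes the proof of (c). ∎

### 7.2. Forms of crossed products

Let $A$ be a weak left $H$-module algebra. Let $B=A\times_\sigma H$ be a weak crossed product whose cocycle is invertible relative to $u_2(h,l)=hl\cdot1$. It is a cleft extension of $A$ [GGV], hence Galois [AFGR].

Its underlying space is the image of $\nabla(a\otimes h)=a(h_1\cdot1)\otimes h_2$. Its bimodule and comodule structures depend only on the weak action. So every crossed product with this weak action and an invertible cocycle is an $A$-form of $B$, whatever its preunit.

Conversely, put $\gamma(h)=\nabla(1\otimes h)$, $\gamma_2(h,l)=\gamma(hl)$ and $\pi=\mathrm{id}\otimes\varepsilon$. Then $x=\pi(x_0)\gamma(x_1)$ for $x\in B$. For $f\in K^2$, condition (6) gives
$$\rho(\gamma_2*f)(\mathbf h)=(\gamma_2*f)(\mathbf h_1)\otimes|\mathbf h_2|.$$
Hence $\gamma_2*f=f^\flat*\gamma_2$, where $f^\flat=\pi\circ(\gamma_2*f)$. As $\pi$ is left $A$-linear, $(f*g)^\flat=f^\flat*g^\flat$. Also $e_2^\flat=u_2$ by (3). In $B_\omega$ we therefore have
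$$\gamma(h)\bullet\gamma(l)=(\sigma*\gamma_2*\omega)(h,l)=(\sigma*\omega^\flat*\gamma_2)(h,l).$$
So $B_\omega$ is the crossed product with the same weak action and the invertible cocycle $\sigma*\omega^\flat$. This justifies the description of $\operatorname{Form}_A(B)$ in §1.

Now suppose that $H$ is cocommutative and that the unit of $B$ is $\gamma(1)$. Then $h\triangleright1=\gamma(\varepsilon_t(h))$, and applying $\pi$ gives $h\triangleright1=h\cdot1$. Applying $\pi$ to
$$(h_1\cdot z)\gamma(h_2)=\gamma(h)z=(h_1\triangleright z)\gamma(h_2)$$
then gives $h\triangleright z=h\cdot z$ for $z\in Z(A)$. So (15) becomes $[\alpha]\mapsto[A\times_{\alpha*\sigma}H]$, the classification of [AFG2]. For a commutative module algebra $A$ and $\sigma=u_2$, it is the main theorem of [AFG1].

**Remark 7.** In §§3–5 one may regard cochains as morphisms into $B$ that factor through $D$, and read (6) in $B\otimes H$. Each computation is multilinear in its variables. It is therefore valid in any symmetric monoidal closed category with equalizers and coequalizers. A small symmetric monoidal category embeds fully and monoidally in such a category by Day convolution, and this embedding preserves crossed products. So the argument also recovers the theorem of [AFG1] in its categorical setting.

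## 8. Examples and sharpness

### 8.1. Extensions that are not cleft, over Hopf algebras that are not cocommutative

Let $B$ be a simple algebra with centre $\mathbb C$. Let $G$ be a finite group of automorphisms of $B$ whose nontrivial elements are not inner. Then $A=B^G\subseteq B$ is Galois for the function algebra $H=\mathbb C^G$, because the skew group ring is simple [Mo, §8.3].

This extension is outer. Indeed, for $c\in C$, formula (12) reads $cx=\sum_gg(x)c_g$ for certain $c_g\in C$. Lemma 1, applied to $x\mapsto cxy$, gives $c_gy=g(y)c_g$ for all $y$. By simplicity, each $c_g$ is zero or a unit. Hence $c_g=0$ for $g\ne1$, and $c=c_1\in\mathbb C$.

Part (c) now gives
$$\operatorname{Form}_{B^G}(B)\cong H^2_\ell(\mathbb C^G).$$
By the computations of Guillot and Kassel [GK], there is exactly one form when $G$ is simple or symmetric, and there are exactly two when $G=\mathfrak A_4$. For suitable $G$ the classifying group is nonabelian.

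Every finite group acts in this way on a Weyl algebra, by permuting variables. The units of a Weyl algebra are scalars. So the extension is not cleft if $G$ has a nontrivial linear character: a cleaving map would send that character to a non-invariant unit. For $G=\mathfrak A_4$ we thus obtain an exact count in a case where both cocommutativity and cleftness fail.

### 8.2. Proof of (e)

Let $G=\mathfrak A_6$, $H=B=\mathbb C^G$ and $A=\mathbb C$. Every Galois object of a finite-dimensional Hopf algebra is cleft. So $\operatorname{Form}_A(B)$ is the set of isomorphism classes of $\mathbb C^G$-Galois objects.

By the theorem of Movshev and Davydov [Mv, Da2], these correspond, naturally in $G$, to conjugacy classes of pairs $(L,\psi)$. Here $L\le G$, and $\psi\in H^2(L,\mathbb C^\times)$ is such that the twisted group algebra $\mathbb C^\psi L$ is a matrix algebra. So $|L|$ is a square dividing $360$.

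- **$|L|=1$.** There is one pair.
- **$|L|=4$.** Then $L$ is a Klein four-group, and $\psi$ is unique. There are two conjugacy classes, with orbit types $(4,1,1)$ and $(2,2,2)$. Each is stable under $\mathfrak S_6$.
- **$|L|=9$.** We may take $L=\langle(123),(456)\rangle$. The two nonzero classes in $H^2(L,\mathbb C^\times)\cong\mathbb Z/3$ qualify, and $\operatorname{Aut}(L)$ acts on them through the determinant. The normalizer of $L$ in $\mathfrak S_6$ is generated by $L$, $(12)$, $(45)$ and $(14)(25)(36)$. On these generators the determinant equals the sign. So the two pairs are not conjugate in $\mathfrak A_6$, and $(12)$ exchanges them.
- **$|L|=36$.** Then $L$ is a Sylow normalizer $(\mathbb Z/3)^2\rtimes\mathbb Z/4$. Suppose $\mathbb C^\psi L=M_6(\mathbb C)$. This algebra is free over $\mathbb C^\psi[\mathbb Z/4]\cong\mathbb C^4$, and it is a sum of copies of its simple module. That module would then be free over $\mathbb C^4$, which is impossible in dimension $6$.

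So $\operatorname{Form}_A(B)$ has five elements, and the Hopf algebra automorphism induced by $(12)$ fixes exactly three of them. The fixed points of an automorphism of a group or torsor, if there are any, form a coset of a subgroup. Since $3\nmid5$, no invariant group or torsor structure exists. ∎
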